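\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The multicolor Tur\'an conjecture\\ for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph with $h$ edges and chromatic number $r+1\geq3$, having an edge whose deletion lowers the chromatic number. Let $G_1,\ldots,G_k$ be graphs on the same $n$ vertices, and suppose that no copy of $H$ can be formed by taking at most one edge from each of them. Writing $t_r(n)$ for the size of the $r$-partite Tur\'an graph, we show that there is $c=c(r)>0$ such that, whenever $H$ has at most $c\ln n$ vertices:

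(A) If $h\leq k<r(h-1)/(r-1)$, then $\sum e(G_i)\leq(h-1)\binom n2$.

(B) If $k\geq r(h-1)/(r-1)$, then $\sum e(G_i)\leq kt_r(n)$.

In both cases the extremal configuration is unique. For fixed $H$ this proves a conjecture of Keevash, Saks, Sudakov and Verstra\"ete from 2004. The restriction on the order of $H$ is best possible up to the value of $c$.

A stability theorem is proved as well.
\end{abstract}

\section{Introduction}

This note settles the multicolor Tur\'an problem for color-critical graphs, using the method by which Nikiforov \cite{Nik10} found large color-critical subgraphs just above the Tur\'an bound.

Call a graph \emph{$(r+1)$-critical} if its chromatic number is $r+1$ and drops when a suitable edge, a \emph{critical edge}, is deleted. An example is $K_r^+(s,\ldots,s)$, obtained from the complete $r$-partite graph with parts of size $s\geq2$ by inserting one edge into a part. Let $T_r(n)$ be the $r$-partite Tur\'an graph of order $n$ and $t_r(n)$ its size. Simonovits \cite{Sim68} showed that, for large $n$, more than $t_r(n)$ edges force any fixed $(r+1)$-critical graph. By \cite{Nik10}, they force even $K_r^+(s,\ldots,s)$ with $s=\lfloor c\ln n\rfloor$, where $c=c(r)>0$.

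A \emph{$k$-system} of order $n$ is a sequence $\G=(G_1,\ldots,G_k)$ of graphs on a common set of $n$ vertices. It has $e(\G)=\sum e(G_i)$ edges, and the \emph{multiplicity} $w(xz)$ of a pair $xz$ is the number of its members containing $xz$. A copy of $H$ is \emph{rainbow} if its edges can be assigned to distinct members of $\G$, each to one that contains it. Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV04} asked:\medskip

\emph{How many edges can a $k$-system of order $n$ have without containing a rainbow copy of $H$?}\medskip

Let $H$ be $(r+1)$-critical with $h$ edges; the question is trivial unless $k\geq h$. There are two obvious candidates: $h-1$ complete graphs together with $k-h+1$ empty ones, and $k$ identical copies of $T_r(n)$. The following was conjectured in \cite{KSSV04}:\medskip

\emph{For every $r\geq2$, every $(r+1)$-critical $H$, every $k\geq h$ and all sufficiently large $n$, the larger of these two systems is the unique extremal one.}\medskip

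The conjecture was proved in \cite{KSSV04} for complete graphs and for $r=2$. Chakraborti, Kim, Lee, Liu and Seo \cite{CKLLS24} proved it for $r=3$, and for almost all $(r+1)$-critical graphs when $r\geq4$. For arbitrary $H$, the best result known to us is due to Li, Ma and Zheng \cite{LMZ24}:\medskip

\emph{The conjecture holds whenever $k\geq2r(h-1)/(r+1)$.}\medskip

For large $r$ this is nearly twice the conjectured transition point $r(h-1)/(r-1)$. We prove the conjecture for all $r$, $H$ and $k$, and we also allow $H$ to grow with $n$.

\begin{theorem}\label{main}
For every $r\geq2$ there is $c>0$ with the following property. Let $H$ be an $(r+1)$-critical graph with $h$ edges and at most $c\ln n$ vertices, and let $\G$ be a $k$-system of order $n$ with no rainbow $H$.

(i) If $h\leq k<r(h-1)/(r-1)$, then $e(\G)\leq(h-1)\binom n2$, with equality only if $h-1$ members of $\G$ are complete and the others are empty.

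(ii) If $k\geq r(h-1)/(r-1)$, then $e(\G)\leq kt_r(n)$, with equality only if all members of $\G$ are the same copy of $T_r(n)$.
\end{theorem}

One special case is a rainbow form of the result quoted from \cite{Nik10}.

\begin{theorem}\label{simple}
For every $r\geq2$ there is $c>0$ such that if $2\leq s\leq c\ln n$ and $k\geq r^2s^2/2$, then every $k$-system of order $n$ with more than $kt_r(n)$ edges contains a rainbow $K_r^+(s,\ldots,s)$.
\end{theorem}

Theorem \ref{main} is also stable. Throughout the note we put
\[
M=\max\{h-1,\ (1-1/r)k\},
\]
so that the extremal system has about $Mn^2/2$ edges.

\begin{theorem}\label{stab}
For all $r\geq2$ and $\varepsilon>0$ there are $\alpha,c>0$ with the following property. Let $H$ be an $(r+1)$-critical graph with $h$ edges and at most $c\ln n$ vertices, and let $k\geq h$. For every $k$-system $\G$ of order $n$ with $e(\G)\geq(1-\alpha)Mn^2/2$, one of the following holds:

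(i) $\G$ contains a rainbow $H$;

(ii) $|w(xz)-M|\leq\varepsilon M$ for all but at most $\varepsilon n^2$ pairs $xz$;

(iii) $G_1\cup\cdots\cup G_k$ has an induced $r$-partite subgraph of order at least $(1-\varepsilon)n$.
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] Theorem \ref{main} fails for some $H$ of order $O(r^2\ln n)$. A random graph with edge probability $1-1/(2r)$ typically has more than $t_r(n)$ edges and no $K_{s,s}$ with $s=\lceil5r\ln n\rceil$. So $k$ copies of it violate (ii) for $H=K_r^+(s,\ldots,s)$.

\item[-] The constants do not depend on $H$ or $k$. We obtain them by compactness and do not compute them.

\item[-] The plan of the proof is taken from \cite{Nik10}. We pass to large minimum degree, maintain a complete partite graph with parts of logarithmic size, add a part by a K\H{o}v\'ari--S\'os--Tur\'an argument, and finally insert two adjacent vertices into one part. Adding a part shrinks the others only by a constant factor. Here this is also used to \emph{exchange} parts, until the multiplicities between them cannot be improved.

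\item[-] Fact \ref{greedy} below and the reductions to large minimum degree and small $k$ go back to \cite{KSSV04}. The idea of placing the color classes of $H$ on the vertices of a small weighted graph is used in \cite{CKLLS24} and \cite{LMZ24}.
\end{itemize}

The theorems rest on two statements about systems of large minimum degree. The \emph{degree} of $x$ is $\sum_{z\neq x}w(xz)$, and $\delta(\G)$ is the minimum degree.

\begin{lemma}\label{flat}
For every $r\geq2$ there are $\varepsilon,c>0$ with the following property. Let $H$ be an $(r+1)$-chromatic graph with $h$ edges and at most $c\ln n$ vertices. Let $k\leq2(h-1)$, and let $\G$ be a $k$-system of order $n$ with $\delta(\G)\geq(h-1)(n-1)$. If some pair has multiplicity at least $h$, and all but at most $\varepsilon n^2$ pairs have multiplicity at least $(1-\varepsilon)(h-1)$, then $\G$ contains a rainbow $H$.
\end{lemma}

\begin{theorem}\label{mindeg}
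For all $r\geq2$ and $\varepsilon>0$ there are $\alpha,c>0$ with the following property. Let $H$ be an $(r+1)$-critical graph with $h$ edges and at most $c\ln n$ vertices, and let $k\geq h$. If a $k$-system $\G$ of order $n$ has no rainbow $H$ and $\delta(\G)\geq(1-\alpha)Mn$, then one of the following holds:

(i) $|w(xz)-M|\leq\varepsilon M$ for all but at most $\varepsilon n^2$ pairs $xz$;

(ii) $G_1\cup\cdots\cup G_k$ is $r$-partite.
\end{theorem}

Section \ref{pre} fixes notation and collects the tools, and Section \ref{pf} contains all the proofs.

\section{Preliminary results}\label{pre}

We use the following notation:\smallskip

- $|H|$ is the order of $H$;

- $K_q(s)$ is the complete $q$-partite graph with parts of size $s$;

- $S(y)=y_1+\cdots+y_q$ for $y\in\mathbb{R}^q$, and $\mathbf{e}_i$ is the $i$th unit vector;

- $\supp\nu$ is the closed support of a probability measure $\nu$.\medskip

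Given $r$, $h$ and a $k$-system, define the \emph{level} of a pair $xz$ as
\[
\ell(xz)=r-(r-1)\frac{w(xz)}{M}.
\]
Since $k\leq rM/(r-1)$, levels lie in $[0,r]$. A pair of level below $r$ has positive multiplicity, and a pair of level below $1$ has multiplicity at least $h$.

The first fact follows by assigning the edges greedily, in the given order.

\begin{fact}[\cite{KSSV04}]\label{greedy}
If the edges of a copy of $H$ can be listed as $e_1,\ldots,e_h$ so that $w(e_t)\geq t$ for all $t$, then this copy is rainbow.\hfill$\square$
\end{fact}

\begin{fact}[\cite{Nik08}, Theorem 1]\label{blow}
Let $q\geq2$ and $a^q\ln n\geq1$. A graph of order $n$ with at least $an^q$ cliques of order $q$ contains $K_q(\lfloor a^q\ln n\rfloor)$.\hfill$\square$
\end{fact}

We need three more lemmas. The first reduces the $h$ inequalities of Fact \ref{greedy} to bounds on a mean and a maximum.

\begin{lemma}\label{mean}
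Let $0<\gamma<1$. Suppose that one edge of a copy of $H$ has positive multiplicity, and that the levels of the other $h-1$ edges have mean at most $1-\gamma$ and maximum at most $r-1+\gamma$. Then this copy is rainbow.
\end{lemma}

The second is the step that adds a part; compare \cite{KST54} and Lemma 5 of \cite{Nik10}.

\begin{lemma}\label{kst}
Let $0<\delta\leq1$, and let $C_1,\ldots,C_q,Y$ be disjoint nonempty vertex sets with $|C_i|=m$. Suppose that the average level from each vertex of $Y$ to $C_i$ is at most $a_i$. Then there are $C_i'\subset C_i$ and $Y'\subset Y$ with
\[
|C_i'|\geq\delta m/(r+1),\qquad|Y'|\geq2^{-qm}|Y|,
\]
such that all pairs between $C_i'$ and $Y'$ have level at most $a_i+\delta$.
\end{lemma}

The third describes what happens when no exchange of parts helps. For a symmetric array $\theta=(\theta_{ij})$ of nonnegative numbers, indexed by $i\neq j$, put
\[
s_i=\sum_{j\neq i}\theta_{ij},\qquad\tau=\sum_{i<j}\theta_{ij}.
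\]
We call $\tau$ the \emph{total} of $\theta$.

\begin{lemma}\label{tri}
Let $r\geq2$, and let $\theta$ be an array on $r$ indices with $\tau<\binom r2$. Let $\nu$ be a probability measure on $[0,r]^r$ such that, for every $i$,
\begin{equation}\label{opt}
\int y_i\,d\nu\leq1\qquad\text{and}\qquad S(y)-y_i\geq s_i\quad\text{for all }y\in\supp\nu.
\end{equation}
Then $s_i\leq r-1$ for all $i$, and one of the following holds:

(a) some $y\in\supp\nu$ satisfies $\max_iy_i\leq r-1$ and $\tau+S(y)<\binom{r+1}2$;

(b) some $y\in\supp\nu$ and some $i$ satisfy $y_i<r$, $S(y)-y_i<r-1$, $s_i<r-1$ and, if $r\geq3$, also $\tau-s_i<\binom{r-1}2$;

(c) $\theta=0$, and $\nu$ is uniform on $\{r\mathbf{e}_1,\ldots,r\mathbf{e}_r\}$.
\end{lemma}

\section{Proofs}\label{pf}

\begin{proof}[Proof of Lemma \ref{mean}]
Let $\ell_1\geq\cdots\geq\ell_{h-1}$ be the levels of the other edges and $w_1,\ldots,w_{h-1}$ their multiplicities. By Fact \ref{greedy}, it is enough to show that $w_j>j$ for all $j$. This is clear if $\ell_j<1$.

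On $[1,r-1+\gamma]$ the concave function $x(r-x)$ exceeds $(r-1)(1-\gamma)$, since it does so at both ends. Also $j\ell_j\leq(1-\gamma)(h-1)$. Hence, if $\ell_j\geq1$, then
\[
w_j\geq(h-1)\frac{r-\ell_j}{r-1}>\frac{(h-1)(1-\gamma)}{\ell_j}\geq j.
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{kst}]
Let $z\in Y$, and let $a\leq\min\{a_i,r\}$ be its average level to $C_i$. By Markov's inequality, the proportion of $x\in C_i$ with $\ell(xz)\leq a_i+\delta$ is at least $\delta/(a+\delta)\geq\delta/(r+1)$. Let $C_i(z)$ be the set of these $x$. The sequence $(C_1(z),\ldots,C_q(z))$ takes at most $2^{qm}$ values. Let $(C_1',\ldots,C_q')$ be the most frequent one, and $Y'$ the set on which it is taken.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tri}]
Integrating the second inequality in (\ref{opt}) gives $s_i\leq r-1$. Note also that $\int S\,d\nu\leq r$. Assume that (a) and (b) both fail.

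Suppose first that every $y\in\supp\nu$ with $S(y)\leq r$ is one of the points $r\mathbf{e}_i$. Then $S\geq r$ on $\supp\nu$, and so $S=r$ there. Thus $\nu$ is carried by the points $r\mathbf{e}_i$. Each has mass at most $1/r$, hence exactly $1/r$. Now (\ref{opt}) at $y=r\mathbf{e}_i$ gives $s_i=0$, and (c) holds.

Otherwise, take $y^*\in\supp\nu$ with $S(y^*)\leq r$ and all coordinates below $r$. We shall derive a contradiction. As $\tau+S(y^*)<\binom{r+1}2$ and (a) fails, $y_p^*>r-1$ for some $p$. Then $s_p\leq S(y^*)-y_p^*<1$. As (b) fails, we have $r\geq3$ and
\begin{equation}\label{low}
2\tau\geq2s_p+(r-1)(r-2).
\end{equation}
Put $d=1-s_p$, so that $0<d\leq1$.

For $j\neq p$, the continuous function $S(y)-y_j$ has mean at most $r-1$ and exceeds $r-1$ at $y^*$. It is therefore below $r-1$ somewhere on $\supp\nu$, and (\ref{opt}) gives $s_j<r-1$. Since $r\geq3$, it follows that for every $i\neq p$,
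\[
2\tau<s_p+s_i+(r-2)(r-1).
\]
Comparing with (\ref{low}), we get $s_i>s_p$, and then
\begin{equation}\label{others}
s_i<r-1\quad\text{and}\quad\tau-s_i<\binom{r-1}2\qquad\text{for all }i\neq p.
\end{equation}
Moreover,
\begin{equation}\label{gap}
\binom r2-\tau=\frac12\sum_i(r-1-s_i)\geq\frac{r-1-s_p}2\geq d.
\end{equation}

Let $Q=\{i\neq p:s_i<d\}$. If $r=3$, then by (\ref{low}) the entry of $\theta$ not involving $p$ is at least $1$, and so $Q$ is empty. If $r\geq4$, then $|Q|\leq1$, for otherwise
\[
2\tau<s_p+2d+(r-3)(r-1)\leq2+(r-3)(r-1),
\]
contrary to (\ref{low}). Define
\[
E_1=\{y:y_p>r-1\},\qquad E_2=\{y\notin E_1:y_i=r\text{ for some }i\in Q\}.
\]
By Markov's inequality, $\nu(E_1)<1/(r-1)$ and $\nu(E_2)\leq|Q|/r$. Hence
\[
2\nu(E_1)+\nu(E_2)<1,
\]
both for $r=3$ and for $r\geq4$.

Let $y\in\supp\nu$. If $y\in E_1$, then $S(y)\geq y_p+s_p>r-d$. If $y\in E_2$, then $S(y)\geq r$. In the three remaining cases $S(y)\geq r+d$:\smallskip

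- if $\max_iy_i\leq r-1$, this follows from (\ref{gap}) and the failure of (a);

- if $y_i=r$ for some $i\notin Q\cup\{p\}$, then $S(y)\geq r+s_i\geq r+d$;

- if $r-1<y_i<r$ for some $i\neq p$, then (\ref{others}) and the failure of (b) give $S(y)-y_i\geq r-1$, and so $S(y)>2r-2\geq r+1$.\smallskip

Therefore
\[
\int(S-r)\,d\nu\geq d\bigl(1-2\nu(E_1)-\nu(E_2)\bigr)>0,
\]
which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
If the lemma is false, there is a sequence of counterexamples with $\varepsilon\to0$ and $|H|=o(\ln n)$. In particular $n\to\infty$ and $h=n^{o(1)}$. We find a rainbow $H$ in all its late terms.

Put $g=w-(h-1)$. This function is integer valued, $g\leq h$, and $\sum_{z\neq x}g(xz)\geq0$ for every $x$. By Fact \ref{greedy}, read backwards, it suffices to find a copy of $H$ whose edges can be listed so that
\begin{equation}\label{list}
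\text{the $t$th edge has }g\geq2-t\qquad(t=1,\ldots,h).
\end{equation}

Suppose that every vertex lies in at most $n^{2/3}$ pairs with $g\neq0$. Map one edge of $H$ onto a pair with $g\geq1$. Add the other vertices one by one, each having $g=0$ to all earlier ones. This gives (\ref{list}). So we may assume that some vertex $x_0$ lies in more than $n^{2/3}$ pairs with $g\neq0$.

Put $\beta=1/r^2$ and $R=4r^3$, and call a pair \emph{fair} if $g>-\beta h$. In any set of pairs on which $g$ has nonnegative sum, the proportion of fair pairs is at least $\beta/(1+\beta)\geq\beta/2$. Thus $x_0$ forms fair pairs with a set $U$ of at least $\beta(n-1)/2$ vertices. All but $o(n^2)$ pairs in $U$ are fair.

By Fact \ref{blow}, $U$ contains a $K_R(m)$ of fair pairs, where we choose $m$ to be a power of $2$ with $m/|H|\to\infty$ and $m=o(\ln n)$. Replace one of its vertices by $x_0$. Call the resulting parts $C_1,\ldots,C_R$, and their union $C$. All pairs between distinct parts are still fair.

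For $z\notin C$ put $g(C,z)=\sum_{x\in C}g(xz)$. Let $N$ be the set of those $z$ with $g(C,z)<0$. Let $Y$ be the set of those $z$ with $g(C,z)\geq0$ and $g(xz)\neq0$ for some $x\in C$. Since $\sum_{z\notin C}g(C,z)\geq-h|C|^2$, we have
\[
|N|\leq h|C||Y|+h|C|^2.
\]
Since $x_0\in C$, we have $|N|+|Y|\geq n^{2/3}-|C|$. Hence $|Y|\geq\sqrt n$.

Let $z\in Y$. On some part $C_i$, the values $g(xz)$ have nonnegative sum and are not all zero. Order this part by decreasing $g(xz)$. The first value is at least $1$, and for $\rho\leq m/2$ the $\rho$th value is at least
\begin{equation}\label{rank}
-\frac{h(\rho-1)}{m-\rho+1}\geq-\frac{2h(\rho-1)}m.
\end{equation}
Let $D_s$ consist of the first $2^s$ vertices in this order, for $0\leq s\leq\log_2m$.

Next, $z$ forms fair pairs with at least $\beta Rm/2=2rm$ vertices of $C$. The parts with fewer than $\beta m/4$ such vertices contain at most $rm$ of them in all. So at least $r$ parts contain at least $\beta m/4\geq|H|$ such vertices each.

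Record for each $z\in Y$ the index $i$, the chain $D_0\subset D_1\subset\cdots$, and the set of vertices of $C$ forming fair pairs with $z$. There are at most $R\,4^m2^{Rm}=n^{o(1)}$ possible records. Hence some set $Y'\subset Y$ of $|H|$ vertices has a common record. Enumerate $C_i$ as $x_1,\ldots,x_m$ so that every $D_s$ is an initial segment. In the order defined by any $z\in Y'$, the vertex $x_j$ has position at most $2j-1$. Thus, by (\ref{rank}),
\begin{equation}\label{top}
g(x_1z)\geq1,\qquad g(x_jz)\geq-\frac{4h(j-1)}m\qquad(z\in Y',\ j\leq|H|).
\end{equation}

In a proper $(r+1)$-coloring of $H$, some two classes $A$ and $B$ are joined by $b\geq\beta h$ edges. Enumerate $A$ as $a_1,a_2,\ldots$ by decreasing number of neighbors in $B$. Map $a_j$ to $x_j$, and map $B$ into $Y'$. Map the other $r-1$ classes into $r-1$ distinct parts other than $C_i$, using only vertices that form fair pairs with all of $Y'$.

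List first the edges from $a_1$ to $B$, then those from $a_2$ to $B$, and so on, and finally all remaining edges. The edges from $a_1$ to $B$ have $g\geq1$. For $j\geq2$, the edges from $a_j$ to $B$ are preceded by $P$ edges, where
\[
P\geq\frac{(j-1)\beta h}{|H|}>\frac{4h(j-1)}m.
\]
By (\ref{top}) they have $g\geq1-P$. The remaining edges are preceded by at least $b$ edges and are fair, so they have $g\geq1-b$. This proves (\ref{list}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mindeg}]
If the theorem fails for some $r$ and $\varepsilon$, there is a sequence of counterexamples with $\alpha\to0$ and $|H|=o(\ln n)$. All limits below are taken along this sequence or a subsequence, and all $o(1)$ terms are uniform over vertices. The degree condition says that
\begin{equation}\label{avg}
\sum_{z\neq x}\ell(xz)\leq(1+o(1))n\qquad\text{for every vertex }x.
\end{equation}

Let $uv$ be a critical edge of $H$, named so that the degree of $v$ does not exceed that of $u$. In a proper $r$-coloring of $H-uv$, the vertices $u$ and $v$ get the same color. Hence $V(H)$ splits into independent sets $A_1,\ldots,A_r,\{v\}$, where $u\in A_1$ and $u$ is the only neighbor of $v$ in $A_1$.\bigskip

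\emph{(a) Choosing the best $r$ parts}\bigskip

Say that a fixed array $\theta$ on $q$ indices, with entries in $[0,r]$, is \emph{realized} if, along some subsequence, there are disjoint vertex sets $C_1,\ldots,C_q$ of equal size $m$ such that $m/|H|\to\infty$ and all pairs between $C_i$ and $C_j$ have level at most $\theta_{ij}+o(1)$. By shrinking the sets, we always assume that $m=o(\ln n)$.

Given such sets, associate with each vertex $z$ outside them the vector $y(z)\in[0,r]^q$ of its average levels to $C_1,\ldots,C_q$. Along a further subsequence, the distribution of $y(z)$ for uniformly random $z$ converges weakly to a measure $\nu$. By (\ref{avg}), $\int y_i\,d\nu\leq1$ for every $i$. We claim that
\begin{equation}\label{ext}
\text{if }y\in\supp\nu\text{, then $\theta$ with the added row $y$ is realized.}
\end{equation}
Indeed, every neighborhood of $y$ contains $y(z)$ for a positive proportion of the vertices. So, if $\delta\to0$ slowly enough, at least $\sqrt n$ vertices satisfy $\|y(z)-y\|_\infty\leq\delta$, and also $\delta m/|H|\to\infty$. As $2^{qm}=n^{o(1)}$, Lemma \ref{kst} gives (\ref{ext}).

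Since (i) fails, $\sum|\ell-1|\geq\varepsilon^2n^2$, the sum being over all pairs. By (\ref{avg}), $\sum(\ell-1)\leq o(n^2)$. Hence
\[
\sum\max\{1-\ell,0\}\geq(\varepsilon^2/2-o(1))n^2.
\]
With $\eta=\varepsilon^2/4$, it follows that at least $\eta n^2$ pairs have level at most $1-\eta$. By Fact \ref{blow}, the array on two indices with entry $1-\eta$ is realized.

For any realized array on $q$ indices, $\supp\nu$ contains a point $y$ with $S(y)\leq q$. Applying (\ref{ext}) repeatedly, we realize an array on $r$ indices with total at most
\[
1-\eta+2+\cdots+(r-1)=\binom r2-\eta.
\]

The realized arrays on $r$ indices form a closed set, by a diagonal choice of subsequence. Fix one, $\theta$, of least total $\tau$, together with its sets $C_1,\ldots,C_r$ and measure $\nu$. For $y\in\supp\nu$, add the row $y$ by (\ref{ext}) and delete the index $i$. This realizes an array with total $\tau-s_i+S(y)-y_i$, which must be at least $\tau$. Thus (\ref{opt}) holds, and Lemma \ref{tri} applies. In particular, all entries of $\theta$ are at most $r-1$.\bigskip

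\emph{(b) Cases (a) and (b) of Lemma \ref{tri} give a rainbow $H$}\bigskip

Take the point $y$ supplied by the lemma, and the $r+1$ sets realizing $\theta$ with the added row $y$. Denote these sets by $C_1',\ldots,C_r'$ and $Y'$.

In case (a), place $A_1,\ldots,A_r,\{v\}$ into these sets according to a uniformly random bijection. The expected level of each edge of $H$ is at most
\[
\frac{\tau+S(y)}{\binom{r+1}2}+o(1),
\]
and every edge has level at most $r-1+o(1)$.

In case (b), place $v$ into $Y'$ and $A_1$ into $C_i'$. Place $A_2,\ldots,A_r$ into the other sets according to a uniformly random bijection. The level of $uv$ is at most $y_i+o(1)<r$. Every other edge has level at most $r-1+o(1)$. Up to $o(1)$, its expected level is at most
\[
\frac{S(y)-y_i}{r-1},\qquad\frac{s_i}{r-1}\qquad\text{or}\qquad\frac{\tau-s_i}{\binom{r-1}2},
\]
according as it meets $v$, meets $A_1$, or meets neither. The last possibility arises only for $r\geq3$.

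In both cases the displayed fractions are constants smaller than $1$. So there is a fixed $\gamma>0$ such that, for large $n$, some bijection gives a copy of $H$ satisfying the conditions of Lemma \ref{mean}, with $uv$ as the exceptional edge. This copy is rainbow, a contradiction.\bigskip

\emph{(c) Case (c) of Lemma \ref{tri} gives condition (ii)}\bigskip

Now all pairs between distinct sets $C_i$ have level $o(1)$. Also, there are disjoint sets $V_1,\ldots,V_r$ outside $C_1\cup\cdots\cup C_r$, each of size $(1/r+o(1))n$, such that every vertex of $V_p$ has average level $o(1)$ to each $C_j$ with $j\neq p$.

Suppose that $z,z'\in V_p$ and $w(zz')>0$. For $j\neq p$, all but $o(m)$ vertices of $C_j$ have level below $1$ to both $z$ and $z'$. Map $u,v$ to $z,z'$, the rest of $A_1$ into $C_p$, and $A_2,\ldots,A_r$ onto such vertices in the other sets. All edges other than $uv$ get multiplicity at least $h$, so this copy is rainbow. Hence $w=0$ inside each $V_p$.

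Call a vertex $z$ \emph{$p$-detached} if $w(zx)=0$ for all $x\in V_p\setminus\{z\}$. For such a vertex, $V_p$ alone contributes $(1+o(1))n$ to the sum in (\ref{avg}). So $z$ has average level $o(1)$ to each $V_j$ with $j\neq p$. All vertices of $V_p$ are $p$-detached. In particular, all but $o(n^2)$ pairs between distinct sets $V_j$ have level below $1$.\medskip

\emph{Claim. If $z$ is $p$-detached, and $x\neq z$ has average level at most $r/2+o(1)$ to each $V_j$ with $j\neq p$, then $w(xz)=0$.}\medskip

Put $U_p=V_p\setminus\{x,z\}$. For $j\neq p$, let $U_j$ consist of the vertices of $V_j\setminus\{x,z\}$ having level at most $r/2+1/4$ to $x$ and level below $1$ to $z$. By Markov's inequality, $|U_j|\geq n/(3r^2)$. The pairs of level below $1$ between distinct sets $U_j$ form an $r$-partite graph with $\Omega(n^r)$ cliques of order $r$. By Fact \ref{blow}, this graph contains $K_r(|H|)$, necessarily with one part in each $U_j$.

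Map $u$ to $z$, $v$ to $x$, the rest of $A_1$ into the part in $U_p$, and $A_2,\ldots,A_r$ into the other parts. Let $d$ be the number of edges at $v$ other than $uv$. By the choice of $v$, we have $d\leq(h-1)/2$. These $d$ edges get multiplicity at least
\[
M\,\frac{r/2-1/4}{r-1}>\frac{h-1}2\geq d,
\]
and the edges not meeting $v$ get multiplicity at least $h$. If $w(xz)>0$, then Fact \ref{greedy} gives a rainbow $H$. The claim follows.\medskip

Let $x$ be any vertex. By (\ref{avg}), its average levels to $V_1,\ldots,V_r$ add up to at most $r+o(1)$. If the largest is the one to $V_p$, then the others are at most $r/2+o(1)$. Applying the claim to all $z\in V_p\setminus\{x\}$, we see that $x$ is $p$-detached. So every vertex is $p$-detached for some $p$.

By the claim again, two vertices that are $p$-detached for the same $p$ form a pair of multiplicity $0$. Hence $G_1\cup\cdots\cup G_k$ is $r$-partite, contrary to the choice of the sequence.
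\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $c$ small in terms of $r$; since $|H|\geq3$, this makes $n$ large. Put $k_0=\lceil r(h-1)/(r-1)\rceil$, so that $h\leq k_0\leq2(h-1)$. Assume first that $h\leq k\leq k_0$.

Let $f(q)=(h-1)\binom q2$ in case (i), and $f(q)=kt_r(q)$ in case (ii). In either case
\[
f(q)-f(q-1)\geq M(q-1).
\]
For $q\geq n^{1/3}$, the number $f(q)$ is the strictly larger of $(h-1)\binom q2$ and $kt_r(q)$. Indeed, in case (i) we have $h-1-(1-1/r)k\geq1/r$, so the difference is at least $q^2/(2r)-hq/2>0$. In case (ii) this follows from $t_r(q)>(1-1/r)\binom q2$.

Suppose that $e(\G)\geq f(n)$. As long as the current system, of order $q$, has a vertex of degree below $f(q)-f(q-1)$, delete such a vertex. Let $\G'$ be the final system and $q$ its order. Then $\delta(\G')\geq M(q-1)$ and
\begin{equation}\label{surplus}
e(\G')\geq f(q)+n-q.
\end{equation}
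Since $e(\G')\leq kq^2/2$ and $k\leq|H|^2\leq\ln^2n$, we have $q\geq n^{1/3}$. Thus $|H|\leq3c\ln q$.

Apply Theorem \ref{mindeg} to $\G'$, with the $\varepsilon$ of Lemma \ref{flat}. If its condition (i) holds, then by Lemma \ref{flat} all multiplicities are at most $h-1$, and so $e(\G')\leq(h-1)\binom q2$. If its condition (ii) holds, then $e(\G')\leq kt_r(q)$. In both cases $e(\G')\leq f(q)$. Hence (\ref{surplus}) gives $q=n$ and $e(\G)=f(n)$.

In case (ii) of the present theorem, the union of $\G$ must then be $r$-partite. As $e(\G)=kt_r(n)$, this union is $T_r(n)$, and every member of $\G$ equals it.

In case (i), every pair must have multiplicity exactly $h-1$. If the pairs do not all lie in the same $h-1$ members, then some two pairs with a common vertex lie in different sets of members. Take a copy of $H$ containing both. Any nonempty set of its edges is represented in at least $h-1$ members, and the set of all $h$ edges in at least $h$. By Hall's theorem this copy is rainbow, a contradiction. So $h-1$ members are complete and the others are empty.

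Finally, let $k>k_0$ and $e(\G)\geq kt_r(n)$. The $k_0$ largest members have at least $k_0t_r(n)$ edges in total. By the case just proved, each has exactly $t_r(n)$ edges, and so the same is true of all $k$ members. Applying that case to any $k_0$ members, we see that all are the same copy of $T_r(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\beta>0$ be small in terms of $r$ and $\varepsilon$, put $\alpha=\beta^2$, and take $c$ small in terms of $r$, $\varepsilon$ and $\beta$. Assume that (i) fails. As long as the current system, of order $q$, has a vertex of degree below $(1-\beta)Mq$, delete such a vertex.

Suppose that the order drops to $q=n-\lceil2\beta n\rceil$. Then $n^2-q^2\geq2\beta n^2$, and the number of remaining edges is at least
\[
\frac M2\left((1-\beta^2)n^2-(1-\beta)(n^2-q^2)\right)-Mn\geq\frac M2\left(q^2+\beta^2n^2\right)-Mn>\frac{Mq^2}2.
\]
This contradicts Theorem \ref{main}.

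So the process stops at a system of order $q\geq(1-2\beta)n$ with minimum degree at least $(1-\beta)Mq$. Apply Theorem \ref{mindeg} to it, with $\varepsilon/2$ in place of $\varepsilon$. The deleted vertices lie in at most $2\beta n^2$ pairs, and so (ii) or (iii) follows.
\end{proof}

Theorem \ref{simple} is part (ii) of Theorem \ref{main} for $H=K_r^+(s,\ldots,s)$, since this graph has order $rs$ and $h-1=\binom r2s^2$.

\subsubsection*{Concluding remark}

For a graph $H$ without a critical edge there is a further construction. Suppose that $m$ edges must be deleted to make $H$ $r$-partite. Then $m-1$ complete graphs together with $k-m+1$ identical copies of $T_r(n)$ contain no rainbow $H$. We do not know whether this system and the one with $h-1$ complete graphs determine the asymptotic answer for every $H$ and every $k\geq h$.

\end{document}
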